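\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{myquestion}{Question}

\newcommand{\s}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\textsum}{\mathrm{sum}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Rapid Mixing for All Interval Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains for sampling a graph in which the degree of each vertex $i$ lies in a prescribed interval $[a_i,b_i]$. Two local chains have been proposed for this task: the switch--hinge-flip chain, which keeps the number of edges fixed, and the degree interval chain, which also inserts and deletes edges. Apart from the recently settled case of exact degrees, rapid mixing was known for the first chain only when the intervals are near-regular, and for the second only when they have length at most one and satisfy a stability condition.

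We prove that the switch--hinge-flip chain mixes in polynomial time for \emph{every} interval sequence and \emph{every} number of edges. The degree interval chain can be irreducible and still exponentially slow, but with one more move, the subdivision of an edge, it mixes in $O(n^{13})$ steps for every interval sequence. The extra move is not needed for bipartite graphs, or when no interval is a single point. For near-regular intervals the original chain mixes rapidly whenever it is irreducible, which answers a question of Amanatidis and Kleer.
\end{abstract}

\section{Introduction}

A \emph{realization problem} prescribes some parameters of a graph and asks for a graph that has them. The classical example prescribes the degrees, and the sequences that can occur were characterized by Erd\H{o}s and Gallai~\cite{EG}. When the degrees are known only approximately, the specification is an \emph{interval sequence} $\s=([a_1,b_1],\ldots,[a_n,b_n])$ with integers $0\le a_i\le b_i\le n-1$. A \emph{realization} of $\s$ is a simple graph on $\{1,\ldots,n\}$ with $a_i\le\deg(i)\le b_i$ for all $i$. Cai, Deng and Zang~\cite{CDZ} determined when a realization exists, and Hell and Kirkpatrick~\cite{HK} showed how to construct one. Bar-Noy, Choudhary, Peleg and Rawitz~\cite{BCPR} find the degree sequence of a realization in $O(n\log n)$ time, by means of levelling operations.

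These algorithms return very special realizations. To test a hypothesis about a partially observed network one needs a \emph{random} one, and the usual way to obtain it is to apply random local moves to an initial realization. Three moves are in common use. A \emph{switch} exchanges the endpoints of two edges, a \emph{hinge flip} moves one endpoint of one edge, and a \emph{toggle} inserts or deletes an edge. The \emph{switch--hinge-flip chain} $\M_2$ applies the first two moves on the set $\G_m(\s)$ of realizations with $m$ edges. The \emph{degree interval chain} $\M_3$, introduced for bipartite graphs by Rechner, Strowick and M\"uller-Hannemann~\cite{RSM}, applies all three on the set $\G(\s)$ of all realizations. A chain is \emph{rapidly mixing} if it is close to the uniform distribution after polynomially many steps.

\begin{myquestion}[Prescribed number of edges]
Is $\M_2$ rapidly mixing for every $\s$ and every $m$?
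\end{myquestion}

\begin{myquestion}[Free number of edges]
When is $\M_3$ rapidly mixing? Is there a local chain that mixes rapidly on $\G(\s)$ for every $\s$?
\end{myquestion}

If $a_i=b_i$ for all $i$, both questions reduce to the conjecture of Kannan, Tetali and Vempala~\cite{KTV} on the switch chain. This was proved in 2026, by Fu, Qin and Wang~\cite{FQW} for bipartite graphs and by OpenAI~\cite{OA} for simple graphs. Much less is known for proper intervals. Amanatidis and Kleer~\cite{AK} answered Question~1 for \emph{near-regular} intervals, that is, intervals contained in $[r-r^\gamma,r+r^\gamma]$, where $2\le r\le(1-\sigma)n$ and the constants $\gamma<1/2$ and $\sigma>0$ are fixed. They proved that $\M_3$ mixes rapidly if in addition $b_i\le a_i+1$ for all $i$, and asked whether it does so for all near-regular intervals, or under weaker assumptions. Erd\H{o}s, Mezei and Mikl\'os~\cite{EMM} replaced near-regularity by weak $P$-stability, still assuming $b_i\le a_i+1$.

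\subparagraph*{Our Contributions.}
Our main result answers Question~1 with no assumption on the intervals.

\begin{theorem}\label{thm:fixed}
There is an absolute constant $c$ such that, for every interval sequence $\s$ of length $n$ and every $m$ with $\G_m(\s)\ne\emptyset$, the chain $\M_2$ on $\G_m(\s)$ has mixing time $O(n^c)$.
\end{theorem}

The exponent that our proof gives is very large, and we do not optimize it. When the number of edges is free the bounds are explicit. Here a fourth move is needed. A \emph{subdivision} replaces an edge $jk$ by two new edges $ji$ and $ik$, or does the reverse. Let $\M_4$ be the chain that uses all four moves.

\begin{theorem}\label{thm:free}
For every realizable interval sequence $\s$ of length $n$, the chain $\M_4$ on $\G(\s)$ has mixing time $O(n^{13})$.
\end{theorem}

Subdivisions can often be omitted, but not always.

\begin{theorem}\label{thm:three}
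For realizable $\s$, the chain $\M_3$ has mixing time $O(n^{16})$ in each of the following cases:
\begin{enumerate}
\item[(a)] $b_i\le a_i+1$ for all $i$;
\item[(b)] $a_i<b_i$ for all $i$;
\item[(c)] $a_i<b_i$ for at least two indices, and all intervals lie in a range $[\delta,\Delta]$ of non-negative integers with $\delta(n-\Delta-2)>(\Delta+1)(\Delta-\delta+1)$.
\end{enumerate}
On the other hand, for every odd $n\ge5$ there is an interval sequence for which $\M_3$ is irreducible and has mixing time $\Omega(2^{n/2})$.
\end{theorem}

Case (a) removes the stability assumption of~\cite{EMM}. Case (c) settles the question of~\cite{AK}. Indeed, near-regular intervals satisfy its inequality for large $n$, since $(\Delta+1)/\delta=O(1)$, $\Delta-\delta=O(\sqrt n)$ and $n-\Delta=\Omega(n)$. If at most one index has $a_i<b_i$, then only switches are ever accepted and~\cite{OA} applies. So for near-regular intervals $\M_3$ mixes rapidly whenever it is irreducible. In the bipartite setting of~\cite{RSM} there are no exceptions.

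\begin{theorem}\label{thm:bip}
Fix a bipartition of the vertices and allow only edges between the two sides. For every realizable interval sequence, $\M_3$ has mixing time $O(n^{13})$, and $\M_2$ has mixing time $O(n^c)$ for every feasible number of edges.
\end{theorem}

We use the theorem of~\cite{OA} as a black box for graphs with one fixed degree sequence. The difficulty lies in moving between the exponentially many degree sequences in $\s$, each weighted by its number of realizations. In~\cite{AK} these weights are estimated by an asymptotic enumeration formula. No such formula is available in general, and the weights of neighbouring sequences can differ by exponential factors. Instead, we prove a Poincar\'e inequality for the random degree sequence by coupling. The coupling does not preserve the number of edges. For Theorem~\ref{thm:fixed} we therefore transfer estimates from the free model to the constrained one, using a diffusion that continually adjusts a weight placed on the edges. Levelling then turns the resulting jumps into hinge flips.

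\subparagraph*{Related work.}
Before~\cite{FQW,OA}, the switch chain was known to mix rapidly for regular sequences~\cite{CDG} and, more generally, for $P$-stable families~\cite{EGM}, a notion due to Jerrum and Sinclair~\cite{JS}. Our slow example is built on the half graph, the standard example of instability~\cite{JMS}.

Several of our tools have earlier sources. Lemma~\ref{lem:shift} is the recursive coupling of Chen and Gu~\cite{CG}. They use it to bound the number of disagreeing edges, in graphs of bounded degree and for weights that allow degree zero; see~\cite{CCZ} for recent bounds in that model that do not depend on the degree. We use only its effect on the degrees, which requires neither assumption. The derivation of a Poincar\'e inequality from couplings of conditional distributions follows~\cite{JSTV,HS}. Lemma~\ref{lem:lift} is a decomposition argument in the style of~\cite{MR}, as in~\cite{AK}. The diffusion of Section~\ref{sec:fixed} is a modification of Eldan's stochastic localization~\cite{El,CE}, and bounding its sensitivity by integrated covariances is an idea from~\cite{BB,MS}. Our modification takes the drift from a capacity, in the sense of Gurvits~\cite{Gu}, in place of a partition function.

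\subparagraph*{Organization of the Paper.}
Section~\ref{sec:prelim} defines the chains. Section~\ref{sec:tools} studies the random degree sequence and relates it to local moves. Theorems~\ref{thm:free} and~\ref{thm:three} are proved in Section~\ref{sec:free}, and Theorem~\ref{thm:fixed} in Section~\ref{sec:fixed}. Section~\ref{sec:ext} treats bipartite graphs and optimal realizations.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge4$ and graphs are simple with vertex set $\{1,\ldots,n\}$. For $x\in\R^n$ we write $\|x\|$ for the $L_1$-norm, $|x|$ for the Euclidean norm, and $\textsum(x)=\sum_i x_i$. The unit vectors are $e_1,\ldots,e_n$, and $\one=\sum_i e_i$. For $x\in\Z^n$ we write $x\in\s$ if $a_i\le x_i\le b_i$ for all $i$. Let $\G(x)$ be the set of graphs with degree sequence $x$, and let $N(x)=|\G(x)|$. The sequence $x$ is \emph{graphic} if $N(x)>0$.

Each move takes the symmetric difference of the edge set with a small set of pairs, on distinct vertices $i,j,k,l$:
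\begin{itemize}
\item \emph{toggle}: the set $\{ij\}$;
\item \emph{hinge flip}: the set $\{ik,jk\}$, provided exactly one of these pairs is an edge;
\item \emph{subdivision}: the set $\{ij,ik,jk\}$, provided the edges in it are exactly $jk$, or exactly $ij$ and $ik$;
\item \emph{switch}: the set $\{ij,jk,kl,li\}$, provided these pairs are alternately edges and non-edges.
\end{itemize}
In each step a chain stays put with probability $1/2$. Otherwise it picks one of its move types and an ordered tuple of distinct vertices uniformly at random. It performs the move if the move is defined and the result lies in the state space $\Omega$. Moves are involutions, so the chain is symmetric, and every possible transition has probability at least $1/(8n^4)$. The \emph{mixing time} is the least number of steps that brings the chain within total variation distance $1/4$ of the uniform distribution from every initial state.

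For $g:\Omega\to\R$ with average $\bar g$, let $V_\Omega(g)=\sum_{G\in\Omega}(g(G)-\bar g)^2$. Suppose that
\begin{equation}\label{eq:gap}
V_\Omega(g)\le C\sum_{\{G,G'\}}(g(G)-g(G'))^2\qquad\text{for all }g,
\end{equation}
where the sum is over the unordered pairs joined by a move of the chain. Then the spectral gap is at least $1/(8n^4C)$. Since $\ln|\Omega|\le n^2$, the mixing time is $O(Cn^6)$~\cite[Chapter~12]{LP}.

Theorem~1.1 of~\cite{OA} states that the chain on $\G(x)$ that performs each switch with probability $1/(12\binom n4)$ has spectral gap at least $1/(24n^2\binom n4)$. We use it in the following equivalent form.

\begin{theorem}[OpenAI~\cite{OA}]\label{thm:switch}
For every graphic $x$, inequality \eqref{eq:gap} holds for $\Omega=\G(x)$ with $C=2n^2$, the sum being over switches.
\end{theorem}

A function $f:\Z\to[0,\infty)$ is \emph{log-concave} if its support is an interval and $f(k)^2\ge f(k-1)f(k+1)$ for all $k$. In that case
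\begin{equation}\label{eq:lc}
f(k-1)f(l)\le f(k)f(l-1)\qquad\text{for all }k<l.
\end{equation}
This is a monotone likelihood ratio condition. It implies that, for any $c_k\ge0$, the distribution proportional to $c_kf(k-1)$ stochastically dominates the one proportional to $c_kf(k)$, whenever both exist.

For a finitely supported distribution $\mu$ on $\Z^n$, a function $g$ and an integer $r$, define
\[
\En^\mu_r(g)=\sum_{\{x,y\}:\ \|x-y\|\le r}\min\{\mu(x),\mu(y)\}\,(g(x)-g(y))^2 .
\]

\section{Main Tools}\label{sec:tools}

\subparagraph*{Degree measures.}
A \emph{degree measure} is a distribution of the form
\[
\mu(x)\ \propto\ N(x)\prod_{i=1}^n f_i(x_i),
\]
where the \emph{weights} $f_i$ are log-concave and the right side is not identically zero. If $f_i$ is the indicator of $[a_i,b_i]$, then $\mu$ is the law of the degree sequence of a uniform realization of $\s$. Conditioning a degree measure on the value of a coordinate gives another degree measure.

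\begin{lemma}\label{lem:shift}
Let $\mu,\mu'$ be degree measures with the same weights, except that $\mu'$ has $f_v(\cdot-1)$ in place of $f_v$. Then $X\sim\mu$ and $X'\sim\mu'$ can be coupled so that $\|X'-e_v-X\|=1$. In particular, $0\le X'_v-X_v\le2$.
\end{lemma}

\begin{proof}
For a set $H$ of vertex pairs and an offset $z\in\Z^n$, let $P_{H,z}$ be the distribution on subsets $F\subseteq H$ proportional to $\prod_i f_i(z_i+\deg_F(i))$, if this product is not identically zero. We claim that if $\|z-z'\|=1$ and both distributions exist, then $F\sim P_{H,z}$ and $F'\sim P_{H,z'}$ can be coupled so that
\[
\|(z+\deg_F)-(z'+\deg_{F'})\|=1 .
\]
The lemma is the case in which $H$ contains all pairs, $z=0$ and $z'=-e_v$.

We use induction on $|H|$. By symmetry let $z'=z-e_u$. If no pair of $H$ contains $u$, the two distributions are equal and we take $F=F'$. Otherwise, the laws of $\deg_F(u)$ and $\deg_{F'}(u)$ are proportional to $c_kf_u(z_u+k)$ and $c_kf_u(z_u+k-1)$, with the same numbers $c_k$. By \eqref{eq:lc}, $\E\deg_{F'}(u)\ge\E\deg_F(u)$. Hence some pair $uw\in H$ has $\Pr[uw\in F']\ge\Pr[uw\in F]$. Couple these two events so that $uw\in F$ implies $uw\in F'$. Given the outcome, the remaining parts of $F$ and $F'$ have distributions of the same form on $H\setminus\{uw\}$, with offsets
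\[
(z,\,z'),\qquad(z+e_u+e_w,\ z'+e_u+e_w),\qquad\text{or}\qquad(z,\ z+e_w).
\]
In each case the two offsets are at distance one, and the induction hypothesis applies.
\end{proof}

\subparagraph*{The law of one degree.}
Fix a degree measure $\mu$ and a vertex $v$. Let $X\sim\mu$, and put
\[
U=X_v,\qquad p_k=\Pr[U=k],\qquad q_k=p_k+p_{k+1}.
\]
We have $p_k\propto c_kf_v(k)$, where $c_k$ does not depend on $f_v$. The sequence $(p_k)$ need not be unimodal, since parity may force every second term to vanish. However, it has no deep valley of width two.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(a)] $\Pr[U\le k]\Pr[U>k]\le3n\min\{q_{k-1},q_{k+1}\}$ for every $k$.
\item[(b)] If $f_v(k)e^{tk^2/2}$ is log-concave and $0<t\le1/2$, then $\Var U\le7/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $U$ is not constant. Then every weight with the same support as $f_v$ still defines a degree measure after a shift by one in either direction.

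(a) We may assume $0\le k\le n-2$. Let $s=1-1/n$ and $w(j)=f_v(j)s^{\max\{j-k,0\}}$, which is log-concave. Let $W$ and $W'$ be the degree of $v$ when $f_v$ is replaced by $w$ and by $w(\cdot-1)$, respectively. For $i\le k<j$, inequality \eqref{eq:lc} gives $w(i-1)w(j)\le s\,w(i)w(j-1)$. Multiplying by $c_ic_j$ and summing, we get
\[
\Pr[W'\le k]\Pr[W>k]\le s\Pr[W\le k]\Pr[W'>k].
\]
Put $\alpha=\Pr[W\le k]$, $\beta=1-\alpha$ and $q=\Pr[k-1\le W\le k]$. By Lemma~\ref{lem:shift}, $\Pr[W'\le k]\ge\alpha-q$. Hence $(\alpha-q)\beta\le s\alpha(\beta+q)$, and so $\alpha\beta\le nq$.

The law of $W$ is that of $U$ multiplied by factors in $[1/e,1]$ and divided by a constant $\zeta\le1$. The factors equal $1$ up to $k$. Thus $\alpha=\Pr[U\le k]/\zeta$, $q=q_{k-1}/\zeta$ and $\beta\ge\Pr[U>k]/e$, which proves the bound with $q_{k-1}$. The bound with $q_{k+1}$ is the mirror image, using $w(j)=f_v(j)s^{\max\{k+1-j,0\}}$ and $w(\cdot+1)$.

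(b) Write $f_v(k)=f(k)e^{-tk^2/2}$ with $f$ log-concave. Let $U_\theta$ be the degree of $v$ under the weight $f_v(k)e^{\theta k}$. Shifting this weight by one gives a multiple of $f(k-1)e^{(\theta+t)k-tk^2/2}$. The resulting law dominates that of $U_{\theta+t}$ by \eqref{eq:lc}, and its mean is at most $\E U_\theta+2$ by Lemma~\ref{lem:shift}. So $\E U_{\theta+t}\le\E U_\theta+2$ for all $\theta$. As $\E U_\theta=\frac{d}{d\theta}\ln\E e^{\theta U}$ is non-decreasing, $|\E U_\theta-\E U|\le2$ for $|\theta|\le t$. Integration gives $\E e^{\pm t(U-\E U)}\le e^{2t}$. Since $\cosh u\ge1+u^2/2$, we conclude that $\Var U\le2(e^{2t}-1)/t^2\le7/t$.
\end{proof}

\subparagraph*{A Poincar\'e inequality for degree measures.}
To get past the parity obstruction we condition on overlapping windows of width two. Let $K=U-\xi$, where $\xi$ is an independent fair bit. Then $\Pr[K=k]=q_k/2$, and given $K=k$ the law of $X$ is $\mu(\cdot\mid U\in\{k,k+1\})$. Denote this law by $\mu^k$, and let $\mu_k=\mu(\cdot\mid U=k)$. For two distributions write $\pi\lhd\pi'$ if they have a coupling $(Y,Y')$ in which always either $Y'=Y$, or $\|Y'-Y\|=2$ and $Y'_v>Y_v$.

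\begin{lemma}\label{lem:window}
\begin{enumerate}
\item[(a)] $\Pr[K\le k]\Pr[K>k]\le(3n+\frac12)\min\{q_k,q_{k+1}\}$. In particular, the support of $K$ is an interval.
\item[(b)] $\mu_k\lhd\mu_{k+1}$ and $\mu^k\lhd\mu^{k+1}$, whenever the distributions involved exist.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side is at most $\Pr[U\le k]\Pr[U\ge k+2]+p_{k+1}/2$. Apply Lemma~\ref{lem:one}(a) at $k$ and at $k+1$.

(b) The first relation is Lemma~\ref{lem:shift} with the indicator of $\{k\}$ as the weight of $v$. The relation $\lhd$ is reflexive, and it is preserved by taking mixtures on either side. Hence $\mu^k\lhd\mu_{k+1}$ and $\mu_{k+1}\lhd\mu^{k+1}$ if $p_{k+1}>0$. This settles the cases $p_k=0$ and $p_{k+2}=0$.

Otherwise $f_v$ is positive on $\{k,k+1,k+2\}$. Let $w$ be its restriction to $\{k,k+1\}$. By log-concavity, its restriction to $\{k+1,k+2\}$ equals $\frac{f_v(k+2)}{f_v(k+1)}\,w(\cdot-1)$ plus a non-negative multiple of the indicator of $\{k+1\}$. So $\mu^{k+1}$ is a mixture of the degree measure $\mu'$ with weight $w(\cdot-1)$ and, if $p_{k+1}>0$, of $\mu_{k+1}$. Finally, $\mu^k\lhd\mu'$ by Lemma~\ref{lem:shift}.
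\end{proof}

\begin{theorem}\label{thm:poincare}
Every degree measure $\mu$ satisfies $\Var_\mu g\le7n^2\,\En^\mu_2(g)$ for all $g$.
\end{theorem}

\begin{proof}
We use induction on the size of the support; a point mass is trivial. Choose $v$ so that $U=X_v$ is not constant. Let $\En'$ be the part of $\En^\mu_2(g)$ that comes from pairs with $x_v\ne y_v$. The induction hypothesis for the measures $\mu_k$ gives
\[
\E\Var(g\mid U)\le7n^2\big(\En^\mu_2(g)-\En'\big).
\]
Let $m_k$ and $M_k$ be the means of $g$ under $\mu_k$ and $\mu^k$. It remains to show that $\Var m_U\le7n^2\En'$.

Any coupling $\gamma$ of two conditional distributions $\mu(\cdot\mid I)$ and $\mu(\cdot\mid J)$ satisfies
\[
\min\{\mu(I),\mu(J)\}\,\gamma(x,y)\le\min\{\mu(x),\mu(y)\}.
\]
Apply this and Jensen's inequality to the couplings of Lemma~\ref{lem:window}(b). A pair $x\ne y$ occurs in at most one coupling of the first kind and at most two of the second, so
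\[
\sum_k\min\{p_k,p_{k+1}\}(m_k-m_{k+1})^2\le\En',\qquad
\sum_k\min\{q_k,q_{k+1}\}(M_k-M_{k+1})^2\le2\En'.
\]
(Terms of weight zero are omitted.) The first inequality gives
\[
\E\Var(m_U\mid K)=\sum_k\frac{p_kp_{k+1}}{2q_k}(m_k-m_{k+1})^2\le\tfrac12\En'.
\]
Since $-1\le K\le n-1$, Cauchy--Schwarz, Lemma~\ref{lem:window}(a) and the second inequality give
\begin{align*}
\Var M_K&=\sum_{k<l}\Pr[K=k]\Pr[K=l]\,(M_k-M_l)^2\\
&\le n\sum_k\Pr[K\le k]\Pr[K>k]\,(M_k-M_{k+1})^2\ \le\ n(6n+1)\En'.
\end{align*}
The sum of these two quantities is $\Var m_U$, and $n(6n+1)+\frac12\le7n^2$.
\end{proof}

The following two estimates are needed in Section~\ref{sec:fixed}.

\begin{lemma}\label{lem:cov}
Let $\mu$ be a degree measure and $X\sim\mu$.
\begin{enumerate}
\item[(a)] If $t>0$ and $f_i(k)e^{tk^2/2}$ is log-concave for all $i$, then all eigenvalues of the covariance matrix of $X$ are at most $14/t+29$.
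\item[(b)] If $\E\,\textsum(X)=2m$ for an integer $m$, then $\Pr[\textsum(X)=2m]\ge n^{-10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $v$, and choose the signs in $g(x)=\sum_u\pm x_u$ so that $\Cov(U,g)=\sum_u|\Cov(X_v,X_u)|$. By Lemma~\ref{lem:window}, $|M_k-M_l|\le2|k-l|$ on the support of $K$. With $K'$ an independent copy of $K$,
\[
\Cov(U,g)=\Cov(K,M_K)=\tfrac12\E\big[(K-K')(M_K-M_{K'})\big]\le2\Var K=2\Var U+\tfrac12 .
\]
Lemma~\ref{lem:one}(b), applied with $\min\{t,1/2\}$, gives $\Var U\le7/t+14$. This bounds every absolute row sum of the covariance matrix by $14/t+29$.

(b) Let $L=\textsum(X)/2$, an integer in $[0,n^2]$. Let $\alpha,p,\beta$ be the probabilities of $L<m$, $L=m$ and $L>m$. We may assume $p\le1/2$. We may also assume $\alpha\ge1/4$, the case $\beta\ge1/4$ being symmetric. As $\E L=m$, we have $\beta\ge\alpha/n^2$. Apply Theorem~\ref{thm:poincare} to the indicator of $L<m$. Every contributing pair contains a sequence of sum $2m$, and each such sequence is in at most $n^2$ contributing pairs. Therefore $1/(16n^2)\le\alpha(1-\alpha)\le7n^4p$, and $p\ge1/(112n^6)\ge n^{-10}$.
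\end{proof}

\subparagraph*{Levelling and local moves.}
As in~\cite{BCPR}, a \emph{levelling operation} replaces $x$ by $x-e_i+e_j$, where $x_i>x_j$. We need a standard counting version of the fact that levelling preserves graphicity. Let $P_x(ij)$ be the fraction of graphs in $\G(x)$ that contain the edge $ij$.

\begin{lemma}\label{lem:level}
Let $x$ be graphic and $i\ne j$. If $x_i>x_j$, then $N(x-e_i+e_j)\ge N(x)$, and every graph in $\G(x)$ has a hinge flip into $\G(x-e_i+e_j)$. If $x_i\ge x_j$, then $P_x(ik)\ge P_x(jk)$ for all $k\ne i,j$.
\end{lemma}

\begin{proof}
Classify graphs by their edges that avoid $i$ and $j$, the status of $ij$, and the number of neighbours in $\{i,j\}$ of each other vertex. Consider a class that meets $\G(x)$, and suppose that $q$ of the other vertices have exactly one neighbour in $\{i,j\}$. The graphs of $\G(x)$ in this class correspond to the ways of attaching $s$ of these vertices to $i$ and the rest to $j$, where $2s-q=x_i-x_j$. If $x_i>x_j$, then $s\ge1$ and $\binom q{s-1}\ge\binom qs$. If $x_i\ge x_j$, each of the $q$ vertices is attached to $i$ with probability $s/q\ge1/2$.
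\end{proof}

Let $x,y$ be graphic with $\|x-y\|=2$. After possibly exchanging them, $y-x$ is $e_j-e_i$, $e_i+e_j$ or $2e_i$, with $i\ne j$. We say that the pair has \emph{type} hinge flip, toggle or subdivision, respectively. Let $M(x,y)$ be the set of pairs in $\G(x)\times\G(y)$ joined by a move of this type.

\begin{lemma}\label{lem:moves}
$|M(x,y)|\ge\min\{N(x),N(y)\}/n$ for toggles, and $|M(x,y)|\ge\min\{N(x),N(y)\}$ for the other two types.
\end{lemma}

\begin{proof}
If $y=x-e_i+e_j$, then $x_i>x_j$ or $y_j>y_i$, and Lemma~\ref{lem:level} applies.

Let $y=x+e_i+e_j$. Then $|M(x,y)|=N(x)(1-P_x(ij))=N(y)P_y(ij)$. Put $L=\{k\ne i: x_k\ge x_j\}$. If $|L|>x_i$, Lemma~\ref{lem:level} gives $x_i=\sum_kP_x(ik)\ge|L|\,P_x(ij)$, so $1-P_x(ij)\ge1/n$. If $|L|\le x_i$, note that every $k\notin L\cup\{i\}$ has $y_k<y_j$. Then $x_i+1=\sum_kP_y(ik)\le|L|+nP_y(ij)$, so $P_y(ij)\ge1/n$.

Let $y=x+2e_i$, and suppose that some $G\in\G(x)$ and some $G'\in\G(y)$ occur in no pair of $M(x,y)$. Then the $n-1-x_i$ non-neighbours of $i$ in $G$ form an independent set of $G$, and the $x_i+2$ neighbours of $i$ in $G'$ form a clique of $G'$. These two sets share a vertex $k\ne i$. Its degree is at most $x_i$ in $G$ and at least $x_i+2$ in $G'$, contradicting $x_k=y_k$. So $M(x,y)$ covers all of $\G(x)$ or all of $\G(y)$.
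\end{proof}

We can now pass from degree sequences to graphs.

\begin{lemma}\label{lem:lift}
Let $\mathcal D$ be a non-empty set of graphic sequences, let $\mu\propto N$ on $\mathcal D$, and let $\Omega=\bigcup_{x\in\mathcal D}\G(x)$. Let $\mathcal P$ be a set of pairs at distance two in $\mathcal D$, and let $C\ge1$ satisfy
\[
\Var_\mu h\le C\sum_{\{x,y\}\in\mathcal P}\min\{\mu(x),\mu(y)\}\,(h(x)-h(y))^2\qquad\text{for all }h.
\]
Then any of our chains that uses all the types occurring in $\mathcal P$ has mixing time $O(Cn^{11})$ on $\Omega$.
\end{lemma}

\begin{proof}
Given $g:\Omega\to\R$, let $h(x)$ be its average on $\G(x)$, and let $V_x=V_{\G(x)}(g)$. By the hypothesis,
\[
V_\Omega(g)\le\sum_xV_x+C\sum_{\{x,y\}\in\mathcal P}\min\{N(x),N(y)\}\,(h(x)-h(y))^2 .
\]
For $(G,G')\in M(x,y)$ we have
\[
(h(x)-h(y))^2\le3(h(x)-g(G))^2+3(g(G)-g(G'))^2+3(g(G')-h(y))^2 .
\]
A single graph occurs in at most $1$, $n$ or $n^2$ pairs of $M(x,y)$, for toggles, hinge flips and subdivisions respectively. Summing over $M(x,y)$ and using Lemma~\ref{lem:moves}, we get
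\[
\min\{N(x),N(y)\}\,(h(x)-h(y))^2\le3n\sum_{M(x,y)}(g(G)-g(G'))^2+3\omega\,(V_x+V_y),
\]
where $\omega=n$ for toggles and hinge flips, and $\omega=n^2$ for subdivisions. A sequence $x$ belongs to at most $2n^2$ pairs of the first two types and at most $2n$ pairs of the third. So the total coefficient of $V_x$ is at most $1+12Cn^3$. By Theorem~\ref{thm:switch}, inequality \eqref{eq:gap} holds with the constant $26Cn^5$.
\end{proof}

\section{Rapid Mixing with a Free Number of Edges}\label{sec:free}

In this section and the next, $\mu$ is the degree measure whose weights are the indicators of the intervals of~$\s$.

\subsection{Arbitrary Interval Sequences}

Let $\mathcal D$ be the support of $\mu$, and let $\mathcal P$ consist of all its pairs at distance two. By Theorem~\ref{thm:poincare}, Lemma~\ref{lem:lift} applies to $\M_4$ with $C=7n^2$. This proves Theorem~\ref{thm:free}.

\subsection{Omitting Subdivisions}

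Let $x$ and $y=x+2e_i$ be graphic sequences in $\s$. A \emph{bridge} for this pair is a sequence $z=x+e_i\pm e_j\in\s$, with $j\ne i$, such that $N(z)\ge\min\{N(x),N(y)\}/n^3$.

\begin{lemma}\label{lem:bridge}
In each case of Theorem~\ref{thm:three}, every such pair has a bridge.
\end{lemma}

\begin{proof}
In case (a) there are no such pairs.

In case (b), consider a pair $(G,G')\in M(x,y)$, in which the edge $jk$ is replaced by $ij$ and $ik$. If $x_j<b_j$, map it to $G+ij$, whose degree sequence is $x+e_i+e_j\in\s$. Otherwise $x_j>a_j$, and we map it to $G-jk+ik$, whose degree sequence is $x+e_i-e_j\in\s$. For fixed $j,k$ this map is injective. So one of these sequences has at least $|M(x,y)|/n^2$ realizations, and it is a bridge by Lemma~\ref{lem:moves}.

In case (c), choose $j\ne i$ with $a_j<b_j$, and a sign such that $z=x+e_i\pm e_j\in\s$. Then $z=u-e_\alpha+e_\beta$, where $u\in\{x,y\}$ and $\{\alpha,\beta\}=\{i,j\}$. We turn each $G\in\G(u)$ into a graph of $\G(z)$. Let $P$ be the set of neighbours of $\alpha$ other than $\beta$, so $|P|\ge z_\alpha\ge\delta\ge1$. If some $k\in P$ is not adjacent to $\beta$, replace $\alpha k$ by $\beta k$.

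Otherwise let $W$ be the set of vertices outside $\{\alpha,\beta\}$ that are not adjacent to $\beta$. Then $W\cap P=\emptyset$ and $|W|\ge n-\Delta-2$. Suppose that every vertex with a neighbour in $W$ is equal or adjacent to every vertex of $P$. Then there are at most $\Delta+1$ such vertices, each with at most $\Delta-\delta+1$ neighbours in $W$. This gives $\delta|W|\le(\Delta+1)(\Delta-\delta+1)$, contrary to (c). Hence there are $k\in P$, $w\in W$ and a neighbour $l\ne k$ of $w$ such that $kl$ is not an edge. Both $\alpha$ and $\beta$ are adjacent to $k$, so the five vertices are distinct. Replace $\alpha k$ and $lw$ by $kl$ and $w\beta$.

The graph $G$ is determined by the new graph together with $k$ or $(k,l,w)$, and there are at most $n^3$ choices for these. So $N(z)\ge N(u)/n^3$.
\end{proof}

If $z$ is a bridge for $\{x,y\}$, then the term of $\{x,y\}$ in $\En^\mu_2$ is at most $2n^3$ times the sum of the terms of $\{x,z\}$ and $\{z,y\}$. These two pairs are of toggle or hinge flip type, and any such pair arises from at most four pairs $\{x,y\}$. By Theorem~\ref{thm:poincare}, Lemma~\ref{lem:lift} applies to $\M_3$ with $C=7n^2(1+8n^3)$. This gives the upper bound in Theorem~\ref{thm:three}. The next lemma gives the lower bound.

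\begin{lemma}
For $n=2r+1$ there is an interval sequence for which $\M_3$ is irreducible and has mixing time at least $2^{r-3}$.
\end{lemma}

\begin{proof}
Let $G_0$ consist of a clique $\{v,c_1,\ldots,c_r\}$ and vertices $s_1,\ldots,s_r$, where $s_i$ is adjacent exactly to $c_1,\ldots,c_i$. Give $c_1$ the interval $[2r-1,2r]$, give $v$ the interval $[r-1,r+1]$, and fix all other degrees as in $G_0$. By parity, the degrees of $(c_1,v)$ in a realization are $(2r,r)$, $(2r-1,r-1)$ or $(2r-1,r+1)$. Call the corresponding sets of realizations $\Omega_0$, $\Omega_-$ and $\Omega_+$.

In a graph of $\Omega_0$ the vertex $c_1$ is adjacent to all others, so $s_1$ has no further neighbour. Then $c_2$ is adjacent to all vertices except $s_1$, and so on. Hence $\Omega_0=\{G_0\}$.

Take any indices $1=i_1<\cdots<i_k\le r$, and for each $j<k$ replace the edge $s_{i_j}c_{i_j}$ of $G_0$ by $s_{i_j}c_{i_{j+1}}$. Deleting $c_{i_k}v$ now gives a graph in $\Omega_-$. Replacing $s_{i_k}c_{i_k}$ by $s_{i_k}v$ instead gives a graph in $\Omega_+$. Thus $|\Omega_\pm|\ge2^{r-1}$. For $k=1$ these two graphs are obtained from $G_0$ by a toggle and a hinge flip. Each class is connected by switches, so the chain is irreducible.

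No move of $\M_3$ changes exactly one degree. Hence the smaller of $\Omega_-$ and $\Omega_+$ can be left only by a step to $G_0$. As the chain is symmetric, this set has conductance at most $2^{1-r}$, and the mixing time is at least $2^{r-3}$~\cite[Chapter~7]{LP}.
\end{proof}

\section{Rapid Mixing with a Prescribed Number of Edges}\label{sec:fixed}

Let $\nu$ be $\mu$ conditioned on $\textsum(x)=2m$. The couplings of Section~\ref{sec:tools} do not respect this conditioning. We first prove a Poincar\'e inequality for $\nu$ that allows jumps of every length, with rapidly decaying weights. We then shorten the jumps.

\subsection{Smoothing the Constrained Distribution}

For $\theta\in\R^n$ and $t\ge0$ define
\[
Z(\theta,t)=\sum_x\mu(x)\,e^{\langle\theta,x\rangle-t|x|^2/2},\qquad
\mu_{\theta,t}(x)=\mu(x)\,e^{\langle\theta,x\rangle-t|x|^2/2}\big/Z(\theta,t).
\]
Let $Z_m(\theta,t)$ be the part of the sum with $\textsum(x)=2m$. Each $\mu_{\theta,t}$ is a degree measure. By Lemma~\ref{lem:cov}(a) and the trivial bound on the trace, the eigenvalues of its covariance matrix are at most
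\[
\kappa(t)=\min\{n^3,\ 14/t+29\}.
\]
This bounds the Hessian of $\ln Z$, whereas we would like a bound for $\ln Z_m$. We use the substitute
\[
\Psi(\theta,t)=\inf_{\lambda\in\R}\big(\ln Z(\theta+\lambda\one,t)-2m\lambda\big).
\]
It is close to $\ln Z_m$, it inherits the Hessian bound, and it nearly satisfies the same differential equation as $\ln Z_m$. Below, $\nabla$ acts on $\theta$.

\begin{lemma}\label{lem:psi}
The function $\Psi$ is smooth, $\nabla\Psi$ is bounded, and:
\begin{enumerate}
\item[(a)] $Z_m\le e^\Psi\le n^{10}Z_m$;
\item[(b)] the eigenvalues of the Hessian $\nabla^2\Psi$ lie in $[0,\kappa(t)]$;
\item[(c)] the function $R=-\big(2\partial_t\Psi+\tr\nabla^2\Psi+|\nabla\Psi|^2\big)$ satisfies $0\le R\le\kappa(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\lambda$,
\begin{equation}\label{eq:cap}
Z(\theta+\lambda\one,t)\,e^{-2m\lambda}=Z_m(\theta,t)\big/\mu_{\theta+\lambda\one,t}(\textsum=2m).
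\end{equation}
Suppose first that $2m$ lies strictly between the least and the greatest sum on the support of $\mu$. The function being minimized then has a positive second derivative and tends to infinity as $\lambda\to\pm\infty$. So it has a unique minimizer, which is smooth in $(\theta,t)$ by the implicit function theorem. Let $b$ and $\Sigma$ be the mean and the covariance matrix of $\mu_{\theta+\lambda\one,t}$ at this minimizer. The first-order condition is $\textsum(b)=2m$, so (a) follows from \eqref{eq:cap} and Lemma~\ref{lem:cov}(b). Differentiating the first-order condition gives $\nabla\lambda=-\Sigma\one/\langle\one,\Sigma\one\rangle$. Therefore
\[
\nabla\Psi=b,\qquad 2\partial_t\Psi=-|b|^2-\tr\Sigma,\qquad
\nabla^2\Psi=\Sigma-\frac{(\Sigma\one)(\Sigma\one)^{\mathsf T}}{\langle\one,\Sigma\one\rangle}.
\]
It follows that $0\preceq\nabla^2\Psi\preceq\Sigma$ and $R=|\Sigma\one|^2/\langle\one,\Sigma\one\rangle$, which proves (b) and (c).

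If $2m$ is the least or the greatest sum, then \eqref{eq:cap} gives $\Psi=\ln Z_m$, and direct differentiation gives $R=0$. In this case $\nabla\Psi$ and $\nabla^2\Psi$ are the limits of the mean and the covariance matrix of $\mu_{\theta+\lambda\one,t}$ as $\lambda\to-\infty$ or $\lambda\to+\infty$. So (b) holds as well.
\end{proof}

\begin{lemma}\label{lem:kernel}
There are an absolute constant $c_0>0$ and a symmetric function $Q\ge0$ on pairs from the support of $\nu$ such that
\[
\sum_yQ(x,y)=\nu(x),\qquad Q(x,y)\le\sqrt{\nu(x)\nu(y)}\;n^{-6\|x-y\|},
\]
and $\Var_\nu g\le n^{c_0}\sum_{\{x,y\}}Q(x,y)(g(x)-g(y))^2$ for all $g$.
\end{lemma}

\begin{proof}
Put $T=48\ln n$ and
\[
\Lambda=\int_0^T\kappa(t)\,dt\ \le\ 1+14\ln(n^3T)+29T\ =\ O(\ln n).
\]
Let $(W_t)$ be a standard Brownian motion in $\R^n$, let $X\sim\nu$ be independent of it, and put $Y=TX+W_T$. We compare $Y$ with the endpoint $\Theta_T$ of the diffusion
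\[
d\Theta_t=\nabla\Psi(\Theta_t,t)\,dt+dW_t,\qquad\Theta_0=0,
\]
whose drift is bounded and Lipschitz by Lemma~\ref{lem:psi}.

\emph{Step 1: a Poincar\'e inequality for $\Theta_T$.} Let $h:\R^n\to\R$ be smooth and bounded, with a bounded gradient. The Euler scheme with step $\tau$ is
\[
\theta_{k+1}=\theta_k+\tau\nabla\Psi(\theta_k,k\tau)+\sqrt\tau\,\xi_k\qquad(0\le k<T/\tau),
\]
where the $\xi_k$ are independent standard Gaussian vectors. By Lemma~\ref{lem:psi}(b), the Jacobian of its endpoint with respect to each $\xi_k$ has operator norm at most $\sqrt\tau\prod_j(1+\tau\kappa(j\tau))\le\sqrt\tau\,e^{\Lambda+o(1)}$. Apply the Gaussian Poincar\'e inequality $\Var F(\xi)\le\E|\nabla F(\xi)|^2$ to the value of $h$ at the endpoint. The endpoint converges in law to $\Theta_T$ as $\tau\to0$, so
\begin{equation}\label{eq:theta}
\Var h(\Theta_T)\le Te^{2\Lambda}\,\E|\nabla h(\Theta_T)|^2 .
\end{equation}

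\emph{Step 2: comparison of densities.} By Girsanov's theorem, the law of the path $\Theta$ has the following density with respect to that of $W$:
\[
\exp\Big(\int_0^T\!\langle\nabla\Psi,dW_t\rangle-\frac12\int_0^T\!|\nabla\Psi|^2dt\Big)
=\exp\Big(\Psi(W_T,T)-\Psi(0,0)+\frac12\int_0^T\!R\,dt\Big).
\]
Here the integrands are evaluated at $(W_t,t)$, and the equality is It\^o's formula for $\Psi(W_t,t)$. Condition on $W_T=\theta$ and use Lemma~\ref{lem:psi}(c). With respect to the law of $W_T$, the density of $\Theta_T$ at $\theta$ is $e^{\Psi(\theta,T)-\Psi(0,0)}$ times a factor in $[1,e^{\Lambda/2}]$. The density of $Y$ with respect to the same law is
\[
\sum_x\nu(x)\,e^{\langle\theta,x\rangle-T|x|^2/2}=Z_m(\theta,T)/Z_m(0,0).
\]
By Lemma~\ref{lem:psi}(a), the ratio of the two densities varies over $\R^n$ by a factor of at most $n^{10}e^{\Lambda/2}$. Since $\Var h=\min_{a\in\R}\E(h-a)^2$, inequality \eqref{eq:theta} implies
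\begin{equation}\label{eq:Y}
\Var h(Y)\le n^{10}Te^{3\Lambda}\,\E|\nabla h(Y)|^2 .
\end{equation}

\emph{Step 3: back to $\nu$.} Given $g$, take $h(\theta)=\E[g(X)\mid Y=\theta]$. Given $Y=\theta$, the law of $X$ is proportional to $\nu(x)e^{\langle\theta,x\rangle-T|x|^2/2}$. So $h$ is smooth and bounded, and $\nabla h(\theta)=\Cov(g(X),X\mid Y=\theta)$. By Cauchy--Schwarz, $|\nabla h(Y)|^2\le n^3\Var(g(X)\mid Y)$. From \eqref{eq:Y} we get
\[
\Var_\nu g=\Var h(Y)+\E\Var(g(X)\mid Y)\le\big(1+n^{13}Te^{3\Lambda}\big)\,\E\Var(g(X)\mid Y),
\]
and the factor on the right is at most $n^{c_0}$ for an absolute constant $c_0$.

Let $X'$ be a conditionally independent copy of $X$ given $Y$, and let $Q$ be the joint law of $(X,X')$. It is symmetric with marginals $\nu$, and $\E\Var(g(X)\mid Y)=\sum_{\{x,y\}}Q(x,y)(g(x)-g(y))^2$. If $\varphi_x$ is the density of $Tx+W_T$, then
\[
Q(x,y)=\int\frac{\nu(x)\varphi_x\;\nu(y)\varphi_y}{\sum_z\nu(z)\varphi_z}
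\le\sqrt{\nu(x)\nu(y)}\int\sqrt{\varphi_x\varphi_y}
=\sqrt{\nu(x)\nu(y)}\;e^{-T|x-y|^2/8}.
\]
Finally, $|x-y|^2\ge\|x-y\|$ for integer vectors.
\end{proof}

\subsection{From Long Jumps to Hinge Flips}

Long jumps cannot simply be discarded, because $\nu(y)/\nu(x)$ may be exponentially large. We control this ratio by an exchange inequality, obtained by swapping alternating paths in Tutte's gadget~\cite{Tu}.

\begin{lemma}\label{lem:exchange}
Let $x\ne y$ be graphic sequences with the same sum. There is an integer vector $\eta$, coordinatewise between $0$ and $y-x$, with $\textsum(\eta)=0$ and $\|\eta\|\in\{2,4\}$, such that
\[
N(x)N(y)\le n^8\,N(x+\eta)\,N(y-\eta).
\]
\end{lemma}

\begin{proof}
Build an auxiliary graph with a \emph{port} $(i,j)$ for each ordered pair $i\ne j$, and join $(i,j)$ to $(j,i)$. For each $i$ add $n-1$ \emph{absorbers}, adjacent to all ports $(i,\cdot)$. Let $J_x$ be a set containing $n-1-x_i$ absorbers of each $i$. The subgraph induced by the ports and $J_x$ has $N(x)\Phi(x)$ perfect matchings, where $\Phi(x)=\prod_i(n-1-x_i)!$. Choose $J_x$ and $J_y$ to be nested at each $i$. Then $|J_x\setminus J_y|=|J_y\setminus J_x|\ge1$.

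Take a perfect matching for $J_x$ and one for $J_y$. Their symmetric difference consists of cycles and of paths that pair up the elements of $J_x\triangle J_y$. Either some path joins $J_x\setminus J_y$ to $J_y\setminus J_x$, or each of these two sets contains both ends of some path. Swap the two matchings along this one path, or along these two paths, and let $L$ be the set of their ends. We obtain perfect matchings for $J_x\triangle L$ and $J_y\triangle L$. These sets correspond to $x+\eta$ and $y-\eta$, for a vector $\eta$ of the stated form that depends only on $L$.

Given $L$ the swap can be undone, and there are at most $n^8$ possible sets $L$. So for some $\eta$,
\[
N(x)\Phi(x)\,N(y)\Phi(y)\le n^8\,N(x+\eta)\Phi(x+\eta)\,N(y-\eta)\Phi(y-\eta).
\]
By log-convexity of the factorial, $\Phi(x+\eta)\Phi(y-\eta)\le\Phi(x)\Phi(y)$.
\end{proof}

\begin{lemma}\label{lem:range}
There is an absolute constant $r$ such that $\Var_\nu g\le18n^{c_0+2}\,\En^\nu_r(g)$ for all $g$.
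\end{lemma}

\begin{proof}
Fix an integer $J$ with $2J\ge c_0+3$, and let $r=17J$. Assume $\E_\nu g=0$. All sums below run over the support of $\nu$.

Call $x$ \emph{steep} if some $x^+$ with $\|x^+-x\|\le4$ has $\nu(x^+)\ge n^6\nu(x)$, and fix one such $x^+$. Otherwise call $x$ \emph{flat}. Since $N\le2^{n^2}$, iterating $x\mapsto x^+$ leads to a flat sequence $x^*$ in at most $n^2$ steps. Each step has the form $e_i+e_j-e_k-e_l$. So at most $n^{4j}$ sequences reach a given sequence $z$ in exactly $j$ steps. Each has mass at most $n^{-6j}\nu(z)$, and their total mass is at most $n^{-2j}\nu(z)$. By Cauchy--Schwarz along these paths,
\begin{equation}\label{eq:ascent}
\sum_x\nu(x)(g(x)-g(x^*))^2\le n^2\sum_{z\text{ steep}}2\nu(z)\,(g(z)-g(z^+))^2\le2n^2\,\En^\nu_4(g).
\end{equation}

Let $z$ be flat and $y\ne z$, and apply Lemma~\ref{lem:exchange} to $z$ and $y$. The sequences $z+\eta$ and $y-\eta$ lie in $\s$ and have sum $2m$. Hence $\nu(y)\le n^{14}\nu(y-\eta)$, and $y-\eta$ is closer to $z$ than $y$ is, by at least two. By induction,
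\begin{equation}\label{eq:growth}
\nu(y)\le n^{7\|y-z\|}\,\nu(z)\qquad\text{for all }y.
\end{equation}

Let $F(x)=\sum_{y:\|y-x\|>r}Q(x,y)$, so $F(x)\le\nu(x)$. Suppose that $x$ reaches $x^*=z$ in $j$ steps, and that $\|y-x\|=s$. Then $\|y-z\|\le s+4j$, and Lemma~\ref{lem:kernel} and \eqref{eq:growth} give
\[
Q(x,y)\le n^{-3j+7(s+4j)/2-6s}\,\nu(z)=n^{11j-5s/2}\,\nu(z).
\]
There are at most $(2n)^s\le n^{3s/2}$ such $y$. Summing over $s>r$, we get $F(x)\le n^{11j-r}\nu(z)$. We use this bound for $j\le J$, and the bound $F(x)\le\nu(x)$ for $j>J$:
\begin{equation}\label{eq:far}
\sum_{x:\,x^*=z}F(x)\le\nu(z)\Big(\sum_{j\le J}n^{15j-17J}+\sum_{j>J}n^{-2j}\Big)\le3n^{-2J}\nu(z).
\end{equation}
By \eqref{eq:ascent} and \eqref{eq:far}, the pairs at distance more than $r$ contribute to $\sum_{\{x,y\}}Q(x,y)(g(x)-g(y))^2$ at most
\begin{align*}
2\sum_xF(x)g(x)^2&\le4\sum_x\nu(x)(g(x)-g(x^*))^2+4\sum_xF(x)g(x^*)^2\\
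&\le8n^2\,\En^\nu_4(g)+12n^{-2J}\Var_\nu g .
\end{align*}
The other pairs contribute at most $\En^\nu_r(g)$, as $Q(x,y)\le\min\{\nu(x),\nu(y)\}$. Substitute these bounds into Lemma~\ref{lem:kernel}. Since $12n^{c_0-2J}\le1/2$, the variance term can be moved to the left side, and the claim follows.
\end{proof}

Levelling handles the jumps of bounded length that remain.

\begin{lemma}\label{lem:path}
Any two sequences $x,y$ in the support of $\nu$ are joined by a path of $\|x-y\|/2$ steps of the form $e_j-e_i$, along which $\nu\ge\min\{\nu(x),\nu(y)\}$.
\end{lemma}

\begin{proof}
If $x\ne y$, choose $i,j$ with $x_i>y_i$ and $x_j<y_j$. Then $x_i>x_j$ or $y_j>y_i$, since otherwise $x_i\le x_j<y_j\le y_i<x_i$. In the first case replace $x$ by $x-e_i+e_j$, and in the second replace $y$ by $y-e_j+e_i$. The new sequence lies coordinatewise between $x$ and $y$, hence in $\s$. By Lemma~\ref{lem:level}, its mass is at least that of the sequence it replaces. The distance has dropped by two, and we conclude by induction.
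\end{proof}

Apply Cauchy--Schwarz along such a path to each term of $\En^\nu_r(g)$. A given step is used for at most $(2n+1)^{2r}$ pairs $\{x,y\}$, because both $x$ and $y$ are within distance $r$ of it. Together with Lemma~\ref{lem:range}, this gives
\[
\Var_\nu g\le18\,r\,n^{c_0+2}(2n+1)^{2r}\,\En^\nu_2(g).
\]
All pairs at distance two in the support of $\nu$ are of hinge flip type. So Lemma~\ref{lem:lift} applies to $\M_2$ on $\G_m(\s)$ with $C=n^{O(1)}$, and Theorem~\ref{thm:fixed} follows.

\section{Applications and Extensions}\label{sec:ext}

The same tools solve two further sampling problems. The first solution proves Theorem~\ref{thm:bip}.

\begin{problem}[\normalfont Bipartite realizations]
Given $\s$ and a partition $(V_1,V_2)$ of the vertices, sample a realization all of whose edges join $V_1$ to $V_2$, with a free or a prescribed number of edges.
\end{problem}

\noindent\emph{Solution}: Let $\G(x)$ and $N(x)$ now refer to such graphs. We go through the places where the set of allowed pairs matters.

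Theorem~\ref{thm:switch} remains true (polynomial mixing in this case was first proved in~\cite{FQW}). To see this, add $|V_1|-1$ to every degree in $V_1$. In any graph with the new degrees, the number of edges inside $V_1$ exceeds the number inside $V_2$ by $\binom{|V_1|}2$. So $V_1$ is a clique and $V_2$ is independent. Removing the clique is a bijection onto $\G(x)$ that preserves switches.

Lemma~\ref{lem:shift} was proved for an arbitrary set $H$ of pairs. Hence Lemmas~\ref{lem:one}--\ref{lem:cov} and Theorem~\ref{thm:poincare} are unchanged. Lemma~\ref{lem:level} holds when $i$ and $j$ are on the same side. The two sides have equal degree sums, so two graphic sequences at distance two differ by $e_j-e_i$ with $i,j$ on the same side, or by $\pm(e_i+e_j)$ with $i,j$ on opposite sides. In particular, subdivisions never arise. The proof of Lemma~\ref{lem:moves} covers both remaining types, with $k$ ranging over the side of $j$ in the case of a toggle. Lemma~\ref{lem:lift} then gives the bound $O(n^{13})$ for $\M_3$.

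Section~\ref{sec:fixed} needs two changes. In Lemma~\ref{lem:exchange}, create ports only for allowed pairs, and at each vertex replace $n-1$ by the size of the opposite side. In Lemma~\ref{lem:path}, choose $i$ and $j$ on the same side, which is possible because each side has degree sum $m$. This gives the bound for $\M_2$.

\begin{problem}[\normalfont Optimal realizations]
Given a realizable $\s$ and convex functions $\psi_i:\Z\to\R$, sample uniformly among the realizations that minimize $\sum_i\psi_i(\deg(i))$.
\end{problem}

\noindent\emph{Solution}: Apply Theorem~\ref{thm:poincare} with the weights $e^{-\lambda\psi_i}$ restricted to $[a_i,b_i]$, and let $\lambda\to\infty$. Both sides of the inequality are continuous in the measure. So it holds for the limit, which is proportional to $N$ on the optimal degree sequences. By Lemma~\ref{lem:lift}, the chain $\M_4$ on the optimal realizations has mixing time $O(n^{13})$.

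This covers the sparsest, the densest and the minimum-deviation graphs, whose degree sequences are computed in~\cite{BCPR}. For the first two take $\psi_i(k)=k$ or $\psi_i(k)=-k$. All optimal graphs then have the same number of edges, so $\M_2$ alone mixes in $O(n^{13})$ steps. For the graphs of minimum deviation from a non-realizable interval sequence, allow all degrees and let $\psi_i(k)$ be the distance from $k$ to the $i$th interval.

\end{document}
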